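# A short proof of the quenched power law for random walk in heavy-tailed scenery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuschel and Fukushima determined the polynomial decay rate of quenched upper deviations for a random walk in heavy-tailed random scenery. We give a short proof whose only non-elementary input is the local central limit theorem for simple random walk. Both the upper and the lower bound follow from one Chernoff estimate and a first-moment computation. The same estimate gives their lower deviation bound in a few lines, and we then recover their three theorems on layered conductances.

## 1. Introduction

Let $(z(x))_{x\in\mathbb Z^d}$ be non-negative and i.i.d. under $\mathbb P$, with
$$\mathbb P(z(0)>r)=r^{-\alpha+o(1)}\qquad(r\to\infty)$$
for some $\alpha>0$. Put $m=\mathbb E z(0)\in(0,\infty]$. Let $S$ be the continuous-time simple random walk started at $0$, jumping to each neighbour at rate one. We write $P$ and $E$ for probability and expectation over the walk alone. The random walk in random scenery is
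$$A(t)=\int_0^t z(S_r)\,dr .$$

The following is the main theorem of Deuschel and Fukushima [DF2, Theorem 1.1]. They state case (i) with $a=1$.

**Theorem 1.** *Let $d\ge3$, $\alpha\rho<d/2$ and $u=at^\rho$, where either*

* *(i) $\rho>1\vee\frac1\alpha$ and $a>0$, or*
* *(ii) $\rho=1<\alpha$ and $a>m$.*

*Then $\mathbb P$-almost surely, as $t\to\infty$,*
$$P(A(t)\ge u)=t^{1-\alpha\rho+o(1)},\qquad P(A(t)\ge u,\ S_t=0)=t^{1-\alpha\rho-d/2+o(1)}.$$

### The previous proof

The only proof I know is the original one, which builds on the earlier paper [DF1].

* The upper bound slices the scenery into many level sets. For each, it needs a quenched bound on the expected occupation time, uniform in the starting point [DF1, Lemma 2]. That bound is proved by a block decomposition, trimming and McDiarmid's inequality. It is then fed into a moderate deviation theorem for additive functionals.
* Case (ii) needs a further estimate from [DF1].
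* The lower bound counts high sites in annuli, sums the Green function over them, and applies the second moment method, using [DF1, Lemma 2] again.

The companion lower deviation bound [DF2, Proposition 1.2] is proved in four separate cases. These use, among other tools, a large deviation principle for truncated heavy-tailed sums and Sznitman's method of enlargement of obstacles.

### What is new

The statements are due to Deuschel and Fukushima. What is new is the proof, which rests on two observations.

1. **One truncation suffices, and it can be handled with the path fixed.** Given the path, the truncated functional is a sum of independent bounded variables whose mean does not depend on the path. Chernoff's bound is strong enough to pass to almost every scenery.
2. **The same estimate limits the number of visits to high sites.** The lower bound therefore needs only a first moment, and the only geometric information it uses is the number of high sites in one ball.

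Sections 2 and 3 contain the complete proof of Theorem 1, with both cases treated together. Section 4 is not needed for Theorem 1. It shows that the same estimate also gives Proposition 1.2 and the other three theorems of [DF2]. No result of [DF1] or [DF2] is assumed anywhere.

The individual tools are classical. Truncation followed by an exponential bound is the method of Fuk and Nagaev [FN]. Conditioning on the walk is standard for annealed estimates [KS, AC, GKS]. The passage from annealed to quenched bounds is also standard, and appears for Bernoulli scenery in [EP]. From [DF2] I keep the strategy of resting for unit time at a high site, and the ideas of Lemma 3(a) and (c).

### Notation

"Almost surely" refers to $\mathbb P$. Inequalities are meant for large $t$, where "large" may depend on the scenery. Positive constants $c,C$ may change from line to line. A family of events is **negligible** if its $P$-probability is at most $e^{-t^c}$ for large $t$, with $c>0$ non-random. Limits $\varepsilon\to0$ are taken along a sequence.

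Let $p_t(x)=P(S_t=x)$. The local central limit theorem [LL, Chapter 2] states that
$$\sup_x\big|(4\pi t)^{d/2}p_t(x)-e^{-|x|^2/(4t)}\big|\longrightarrow0. \tag{1}$$
In particular $p_t(x)\le Ct^{-d/2}$.

Put $\kappa=\frac12$ if $d=1$ and $\kappa=0$ if $d\ge2$. For Theorem 1, only $\kappa=0$ matters. Let $R_t$ be the set of sites visited by time $t$, and $\ell_t(x)$ the time spent at $x$. Then $E|R_t|\le Ct^{1-\kappa}$ for $t\ge1$, by counting jumps if $d\ge2$ and by Doob's $L^2$ inequality if $d=1$.

Finally, set
$$A_M(t)=\int_0^t (z(S_r)\wedge M)\,dr,\qquad m_M=\mathbb E[z(0)\wedge M].$$
Integrating the tail of $z(0)$ gives
$$m_M/M=M^{-(\alpha\wedge1)+o(1)}\qquad(M\to\infty). \tag{2}$$

## 2. Two lemmas

**Lemma 2.** *Let $d\ge1$, $\varepsilon,\eta\in(0,1)$ and $K>0$. Let $M=M(t)\le t^K$ be a non-random positive integer. Almost surely, outside a negligible event,*
$$|A_M(t)-t\,m_M|\le\eta\,t\,m_M+Mt^{\kappa+\varepsilon}.$$

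*Proof.* We first work at integer times $n\ge2$. Put $L=n^{\kappa+\varepsilon/3}$.

*Local times are at most $L$.* Let $\tau$ be an independent exponential time of mean $n$. Then $\ell_\tau(0)$ is a geometric sum of i.i.d. exponential holding times, so it is exponential. Its mean is $\int_0^\infty e^{-r/n}p_r(0)\,dr\le Cn^\kappa\log n$. Using the strong Markov property at the first visit to each site, and then $P(\tau\ge n)=1/e$, we get
$$P\big(\max_x\ell_n(x)>L\big)\le E|R_n|\,P(\ell_n(0)>L)\le Cn\,P(\ell_\tau(0)>L)\le Cn\,e^{-cn^{\varepsilon/3}/\log n}. \tag{3}$$

*Chernoff's bound.* Fix an integer $M\ge1$ and a path with $\max_x\ell_n(x)\le L$. Under $\mathbb P$,
$$Y=\frac{A_M(n)}{LM}=\sum_x\frac{\ell_n(x)}{L}\cdot\frac{z(x)\wedge M}{M}$$
is a sum of independent $[0,1]$-valued variables. Its mean is $\mu=n\,m_M/(LM)$, because $\sum_x\ell_n(x)=n$.

For $|\lambda|\le1$ and $y\in[0,1]$ we have $e^{\lambda y}\le1+(\lambda+\lambda^2)y$. Hence $\mathbb Ee^{\lambda(Y-\mu)}\le e^{\lambda^2\mu}$, and taking $\lambda=\pm\eta$ gives
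$$\mathbb P\big(|Y-\mu|>\eta\mu+n^{\varepsilon/3}\big)\le2e^{-\eta n^{\varepsilon/3}}. \tag{4}$$

*Fixing the scenery.* Let $F_n$ be the event that
$$|A_M(n)-n\,m_M|>\eta\,n\,m_M+Mn^{\kappa+2\varepsilon/3}\quad\text{for some integer }1\le M\le n^K.$$
By (3), (4) and a union bound, $\mathbb E\sum_n e^{n^{\varepsilon/4}}P(F_n)<\infty$. So almost surely $P(F_n)\le e^{-n^{\varepsilon/4}}$ for all large $n$.

For real $t$, take $n=\lceil t\rceil$. Replacing $n$ by $t$ changes each of $A_M(n)$ and $n\,m_M$ by at most $M$. Since $n^{\kappa+2\varepsilon/3}+3\le t^{\kappa+\varepsilon}$, the claim holds outside $F_n$. ∎

**Lemma 3.** *Let $d\ge1$ and $\beta>0$. Almost surely:*

* *(a) $P\big(\max_{x\in R_t}z(x)>t^\beta\big)\le t^{1-\kappa-\alpha\beta+o(1)}$.*
* *(b) If $\alpha\beta<d/2$, then $\#\{x:|x|\le\sqrt t,\ z(x)>t^\beta\}\ge t^{d/2-\alpha\beta+o(1)}$.*
* *(c) For all $t,v>0$, $\ P(A(t)\ge v,\ S_t=0)\le Ct^{-d/2}\,P(A(t/2)\ge v/2)$.*

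*Proof.* Let $T=2^k\le t<2T$.

(a) The probability is at most $W_k=E\,\#\{x\in R_{2T}:z(x)>T^\beta\}$, and $\mathbb EW_k\le T^{1-\kappa-\alpha\beta+o(1)}$. By Markov's inequality and Borel–Cantelli, $W_k\le k^2\,\mathbb EW_k$ for large $k$.

(b) The count is at least $Z_k=\#\{x:|x|\le\sqrt T,\ z(x)>(2T)^\beta\}$, a binomial variable of mean $T^{d/2-\alpha\beta+o(1)}$. By Chebyshev's inequality, $\mathbb P(Z_k<\frac12\mathbb EZ_k)\le4/\mathbb EZ_k$. This is summable in $k$, so Borel–Cantelli applies.

(c) One half of $[0,t]$ contributes at least $v/2$ to $A(t)$. On $\{S_t=0\}$, time reversal exchanges the two halves. The left side is therefore at most $2E[p_{t/2}(S_{t/2});\,A(t/2)\ge v/2]$, and (1) finishes the proof. ∎

## 3. Proof of Theorem 1

Multiplying both $t$ and $u$ by $2$, or both by $\frac12$, multiplies $a$ by $2^{\pm(\rho-1)}$. This preserves (i) and (ii). By Lemma 3(c), it therefore suffices to prove the upper bound without the condition $S_t=0$, and the lower bound with it. Fix a small $\varepsilon>0$.

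**Upper bound.** The ratio $t\,m_u/u$ tends to $0$ in case (i), by (2), and to $m/a<1$ in case (ii). So we can fix $\eta\in(0,1)$ with $(1+\eta)\,t\,m_u\le(1-\eta)u$ for large $t$.

Take $M=\lceil t^{\rho-2\varepsilon}\rceil\le u$. By Lemma 2, outside a negligible event,
$$A_M(t)\le(1-\eta)u+Mt^\varepsilon<u.$$
Moreover $A(t)=A_M(t)$ unless the walk visits a site with $z>M$. Lemma 3(a) now gives
$$P(A(t)\ge u)\le t^{1-\alpha(\rho-2\varepsilon)+o(1)}.$$

**Lower bound.** Let $\beta=\rho+\varepsilon$, with $\varepsilon$ so small that $\alpha\beta<d/2$. Put
$$M=\lfloor t^\beta\rfloor\ge u,\qquad H=\{x:|x|\le\sqrt t,\ z(x)>t^\beta\}.$$
Let $N\le t$ be the number of integers $k\in[t/4,t/2]$ such that $S_k\in H$ and the walk does not jump during $[k,k+1]$. Each such interval contributes $M$ to $A_M(t)$, so
$$MN\le A_M(t)\le A(t).$$

This has two consequences. First, $N\ge1$ implies $A(t)\ge u$. Second, $t\,m_M/M\to0$ by (2), because $\beta(\alpha\wedge1)>1$. So Lemma 2 gives $N\le2t^\varepsilon$ outside a negligible event. Hence
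$$E[N;\,S_t=0]\le2t^\varepsilon\,P(A(t)\ge u,\ S_t=0)+te^{-t^c}.$$
On the other hand, the Markov property, (1) and Lemma 3(b) give
$$E[N;\,S_t=0]=\sum_{t/4\le k\le t/2}\ \sum_{x\in H}p_k(x)\,e^{-2d}\,p_{t-k-1}(x)\ge c\,t^{1-d}|H|\ge t^{1-\alpha\beta-d/2+o(1)}.$$
Therefore
$$P(A(t)\ge u,\ S_t=0)\ge t^{1-\alpha\rho-d/2-(1+\alpha)\varepsilon+o(1)}.$$

Letting $\varepsilon\to0$ in both bounds proves Theorem 1. ∎

The upper bounds, with or without $S_t=0$, did not use the assumption $\alpha\rho<d/2$.

## 4. The other theorems of Deuschel and Fukushima

Now let $d\ge1$ and $\alpha>0$ be arbitrary. Define
$$s=\kappa+\frac{1-\kappa}{\alpha\wedge1},\qquad \sigma=1\vee\Big(\kappa+\frac d{2\alpha}\Big).$$
Here $s$ is the exponent $s(d,\alpha)$ of [DF2]. If $d\ge3$ and $\alpha<d/2$, then $\sigma=d/(2\alpha)>s$. In all other cases $\sigma=s$.

Let $S'$ be the one-dimensional walk and $q_v(n)=P(S'_v=n)$. We use the standard bounds, valid for $v,n>0$,
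$$P\big(\max_{r\le v}|S'_r|\ge n\big)\le2e^{-cn^2/(v+n)},\qquad q_v(n)\le C(1+v)^{-1/2}e^{-cn^2/(v+n)}. \tag{5}$$
The first is Doob's inequality for $e^{\lambda S'}$. The second follows from the first and (1) by splitting the path at time $v/2$.

### 4.1 Lower deviations and the typical size of $A(t)$

Part (i) below is [DF2, Proposition 1.2]. Part (ii) is the qualitative part of the upper bounds of [DF1] that we need.

**Proposition 4.** *Let $\varepsilon>0$. Almost surely:*

* *(i) $\{A(t)\le t^{s-\varepsilon}\}$ is negligible. If $m<\infty$, so is $\{A(t)\le(m-\varepsilon)t\}$.*
* *(ii) $\{A(t)\ge t^{\sigma+\varepsilon}\}$ is negligible. If $d\ge2$ and $\alpha>d/2$, so is $\{A(t)\ge(m+\varepsilon)t\}$.*
* *(iii) $P(A(t)\ge t^{s+\varepsilon}\mid S_t=0)\to0$. If $m<\infty$, then $P(A(t)\ge(m+\varepsilon)t\mid S_t=0)\to0$.*

*Proof.* We may assume $\varepsilon<1$. Write $\gamma=\alpha\wedge1$, so that $\gamma(s-\kappa)=1-\kappa$.

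(i) Take $M=\lceil t^{s-\kappa-\varepsilon/2}\rceil$. By (2), $t\,m_M=Mt^{\kappa+\gamma\varepsilon/2+o(1)}$. Apply Lemma 2 with $\gamma\varepsilon/4$ in place of $\varepsilon$. Outside a negligible event,
$$A(t)\ge A_M(t)\ge(1-2\eta)\,t\,m_M .$$
Both claims follow, since $t\,m_M\ge t^{s-\varepsilon/2}$, $m_M\to m$, and $\eta$ is arbitrary.

For the other parts, let $b\ge s$ and $M=\lceil t^{b-\kappa+\varepsilon/2}\rceil$. Now (2) gives $t\,m_M\le Mt^\kappa$. By Lemma 2 with $\varepsilon/4$ in place of $\varepsilon$, we have $A_M(t)<t^{b+\varepsilon}$ outside a negligible event. Thus
$$P(A(t)\ge t^{b+\varepsilon})\le P\big(\max_{R_t}z>t^{b-\kappa+\varepsilon/2}\big)+e^{-t^c}. \tag{6}$$

(ii) For $\beta>d/(2\alpha)$, the event $\{\max_{R_t}z>t^\beta\}$ is negligible. Indeed, choose $\nu\in(\frac12,1)$ with $d\nu<\alpha\beta$. A union bound and Borel–Cantelli at dyadic times show that $z\le t^\beta$ on $\{|x|\le t^\nu\}$ for large $t$. Leaving this ball by time $t$ is negligible by (5).

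The first claim is now (6) with $b=\sigma$. For the second, take $M=\lceil t^\beta\rceil$ with $d/(2\alpha)<\beta<1$. Outside a negligible event, Lemma 2 gives $A(t)=A_M(t)\le(1+\eta)mt+o(t)$.

(iii) By Lemma 3(c) and (1), it suffices to prove both claims without the conditioning. The first follows from (6) with $b=s$ and Lemma 3(a), since $\alpha(s-\kappa)\ge1-\kappa$.

For the second, $(z(S_r))_{r\ge0}$ is stationary under $\mathbb P\otimes P$. By Birkhoff's theorem, $A(t)/t$ converges $\mathbb P\otimes P$-almost surely to a limit of mean $m$. By (i) the limit is at least $m$, so it equals $m$. Fubini's theorem gives the claim. ∎

### 4.2 Layered conductances

Let $X$ be the walk on $\mathbb Z\times\mathbb Z^d$, started at $0$, that jumps from $(x_1,x_2)$ at rate $z(x_2)$ in each direction $\pm\mathbf e_1$, and at rate one in each other direction. It has the law of $(S'_{A(t)},S_t)$, with $S'$ independent of $S$. Its transition probability and Green function from $0$ to $n\mathbf e_1$ are therefore
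$$h_t(n)=E[q_{A(t)}(n);\,S_t=0],\qquad g(n)=\int_0^\infty h_t(n)\,dt .$$
As in [DF2], we insert the estimates on $A(t)$ into this formula.

**Theorem 5** ([DF2, Theorems 1.3, 1.6 and 1.7]). *Almost surely, the following hold.*

*(a) $h_t(0)=t^{-(s+d)/2+o(1)}$. If $m<\infty$, then $h_t(0)\sim m^{-1/2}(4\pi t)^{-(d+1)/2}$. In particular, $X$ is transient if $d\ge2$ or $\alpha<1$, and recurrent if $d=1$ and $m<\infty$.*

*(b) If $d\ge3$, $\alpha<d/2$ and $0\le\delta<d/(4\alpha)$, then*
$$h_t(\lfloor t^\delta\rfloor)=\begin{cases}t^{-(s+d)/2+o(1)},&2\delta\le s,\\ t^{1-d/2-\delta(1+2\alpha)+o(1)},&2\delta>s.\end{cases}$$

*(c) As $n\to\infty$,*
$$g(n)=\begin{cases}n^{-\frac{1-\alpha}{1+\alpha}+o(1)},&d=1,\ \alpha<1,\\ n^{-1-(1\wedge\alpha\wedge\frac{4\alpha}d)(d-2)+o(1)},&d\ge2.\end{cases}$$
*If $d\ge2$ and $\alpha>d/2$, then*
$$g(n)\sim\tfrac14\,\pi^{-(d+1)/2}\,\Gamma\big(\tfrac{d-1}2\big)\,m^{(d-2)/2}\,n^{1-d}.$$

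The factor $\pi^{-(d+1)/2}$ is missing from the last formula in the arXiv version of [DF2]. With it, the case $d=2$ gives $1/(4\pi n)$, the classical asymptotics on $\mathbb Z^3$.

*Proof.* Put $\varphi(\rho)=1-\frac d2-\rho(\alpha+\frac12)$. We first prove four bounds:
$$\sup_n h_t(n)\le t^{-(s+d)/2+o(1)}, \tag{7}$$
$$\inf_{n^2\le t^\rho}h_t(n)\ge t^{-(s+d)/2+o(1)}\qquad(0\le\rho<s), \tag{8}$$
$$\sup_{n^2\ge t^\rho}h_t(n)\le t^{\varphi(\rho)+o(1)}\qquad(d\ge3,\ \rho>s), \tag{9}$$
$$\inf_{n^2\le t^\rho}h_t(n)\ge t^{\varphi(\rho)+o(1)}\qquad(s<\rho<\sigma). \tag{10}$$

By (1), $q_v(n)\le Cv^{-1/2}$ always, and $q_v(n)\ge cv^{-1/2}$ when $v$ is large and $v\ge n^2$. In each argument below we let $\varepsilon\to0$ at the end.

* For (7), discard the negligible event $\{A(t)\le t^{s-\varepsilon}\}$.
* For (8), restrict to $\{t^{s-\varepsilon}<A(t)<t^{s+\varepsilon}\}$. Given $S_t=0$, its probability tends to one by Proposition 4.
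* For (9), the event $\{A(t)<t^{\rho-\varepsilon}\}$ contributes at most $e^{-t^c}$ by (5). On its complement, use the upper bound of Theorem 1, which holds for every exponent above $s$.
* For (10), restrict to $\{t^\rho\le A(t)<t^{\rho+\varepsilon},\ S_t=0\}$. This has probability $t^{1-\alpha\rho-d/2+o(1)}$ by Theorem 1.

If $m<\infty$, then Proposition 4(i) and (iii) show that $\{|A(t)/t-m|\ge\varepsilon\}$ contributes $o(t^{-(d+1)/2})$ to $h_t(n)$. Applying (1) on the complement gives, uniformly in $n$,
$$h_t(n)=m^{-1/2}(4\pi t)^{-(d+1)/2}\big(e^{-n^2/(4mt)}+o(1)\big). \tag{11}$$

**(a)** This follows from (7), (8) and (11).

**(b)** For $2\delta<s$, use (7) and (8). For $2\delta>s$, use (9) with $\rho\uparrow2\delta$ and (10) with $\rho=2\delta$.

For $2\delta=s$, the upper bound is (7). The lower bound is (11) if $\alpha>1$. If $\alpha\le1$, it is (10) with $\rho\downarrow s$, since then $\varphi(s)=-(s+d)/2$.

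**(c)** Here $s+d>2$. We split the time integral into three ranges.

*Short times: $t\le T:=n^{2/(\sigma+\varepsilon)}$.* Put $V=T^{\sigma+\varepsilon/2}$, a power of $n$ with exponent below $2$. Since $A$ is non-decreasing, Proposition 4(ii) and (5) give
$$h_t(n)\le P(A(T)\ge V)+\sup_{v\le V}q_v(n)\le e^{-n^c}.$$

*Long times: $t\ge n^{2/(s+\varepsilon)}$.* Use (7) on this range, and (8) on its subrange $t\ge n^{2/(s-\varepsilon)}$. The contribution is $n^{\theta+O(\varepsilon)}$, where
$$\theta=-1-\frac{d-2}s .$$
If $\sigma=s$, no other times remain, and $\theta$ is the stated exponent.

*Intermediate times, when $\sigma>s$.* Write $t=n^{2/\rho}$ with $s+\varepsilon\le\rho\le\sigma+\varepsilon$, and put
$$\psi(\rho)=\frac{2(1+\varphi(\rho))}{\rho}=\frac{4-d}\rho-1-2\alpha .$$
Divide the range of $\rho$ into finitely many intervals of length at most $\varepsilon$. By (9), the interval with left endpoint $\rho$ contributes at most $n^{\psi(\rho)+O(\varepsilon)}$. Conversely, integrating (10) over $[n^{2/\rho},2n^{2/\rho}]$ gives $g(n)\ge n^{\psi(\rho)+o(1)}$ for each $\rho\in(s,\sigma)$.

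Since $\psi$ is monotone, the exponent of $g(n)$ is $\max\{\theta,\psi(s),\psi(\sigma)\}$. This is the stated exponent, because
$$\theta=-1-(1\wedge\alpha)(d-2),\qquad \psi(s)=\theta+\tfrac2s-2\alpha\le\theta,\qquad \psi(\sigma)=-1-\tfrac{4\alpha}d(d-2).$$

*The constant.* Let $d\ge2$ and $\alpha>d/2$, so that $\sigma=1$. The short-time bound disposes of $t\le n$. For $t\ge n$, Proposition 4(i), (ii) and (5) give
$$h_t(n)\le Ct^{-(d+1)/2}e^{-cn^2/t}+e^{-t^c}.$$
The last term integrates to $o(n^{1-d})$. Substituting $t=n^2r$, we conclude from (11) and dominated convergence that
$$n^{d-1}g(n)\longrightarrow m^{-1/2}\int_0^\infty(4\pi r)^{-(d+1)/2}e^{-1/(4mr)}\,dr=\tfrac14\,\pi^{-(d+1)/2}\,\Gamma\big(\tfrac{d-1}2\big)\,m^{(d-2)/2}.$$
This completes the proof. ∎

## References

Result numbers for [DF1] and [DF2] refer to the arXiv versions.

[AC] A. Asselah and F. Castell, *A note on random walk in random scenery*, arXiv:math/0501068.

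[DF1] J.-D. Deuschel and R. Fukushima, *Quenched tail estimate for the random walk in random scenery and in random layered conductance*, Stochastic Process. Appl. 129 (2019), 102–128; arXiv:1605.02374.

[DF2] J.-D. Deuschel and R. Fukushima, *Quenched tail estimate for the random walk in random scenery and in random layered conductance II*, Electron. J. Probab. 25 (2020), no. 75, 1–28; arXiv:1905.09410.

[EP] J. Engländer and Y. Peres, *Survival asymptotics for branching random walks in IID environments*, arXiv:1703.09731.

[FN] D. Kh. Fuk and S. V. Nagaev, *Probability inequalities for sums of independent random variables*, Theory Probab. Appl. 16 (1971), 643–660.

[GKS] N. Gantert, W. König and Z. Shi, *Annealed deviations of random walk in random scenery*, Ann. Inst. H. Poincaré Probab. Statist. 43 (2007), 47–76.

[KS] H. Kesten and F. Spitzer, *A limit theorem related to a new class of self-similar processes*, Z. Wahrsch. Verw. Gebiete 50 (1979), 5–25.

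[LL] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
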